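\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\bA}{\mathbf A}
\newcommand{\bm}{\mathbf m}
\newcommand{\mT}{\mathcal T}
\newcommand{\mE}{\mathcal E}
\newcommand{\mK}{\mathcal K}
\newcommand{\mP}{\mathcal P}
\newcommand{\mB}{\mathcal B}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cas}{cas}
\DeclareMathOperator{\Lie}{Lie}

\theoremstyle{plain}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Roman{known}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Polynomial Dilations with Optimal Discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

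\begin{document}

\begin{abstract}
Kelly and L\^e characterized the $L\times N$ matrices $\bA(x)$ over $\Z[x]$ for which every infinite $X\subset\T^N$ has dilations $\bA(n)X$ that are $\ep$-dense in a translate of a subtorus. We show that, for the same matrices, density can be strengthened to equidistribution, and we find the optimal rate. If $|X|=k$ and $\bA$ has degree $D\ge2$ and height $H$, then the points of $X$ on a suitable translate of a subtorus have dilations of mean discrepancy $O(H^{1/\tau}k^{-1/(\tau N)+\delta})$, where $\tau=\max(4,D+1)$. This is sharp for every $N$ and $D$. It gives the effective theorem of Kelly and L\^e with the optimal power of $H$. When $L=1$ we determine the discrepancy exponent of the best dilation of the whole of $X$, for every non-linear $\bA$. For a single polynomial of any degree at least $2$ it is $1/4$.
\end{abstract}
\maketitle

\section{Introduction}

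Let $\T=\R/\Z$. Glasner \cite{Gl} proved that an infinite set $X\subset\T$ has an $\ep$-dense dilation $nX$ for every $\ep>0$. For finite sets one has the following result of \cite{AP}.

\begin{known}[Alon--Peres]\label{AP}
Let $X\subset\T$ have $k$ elements and let $\delta>0$.
\begin{enumerate}[(i)]
\item Some dilation $nX$ has discrepancy $O_\delta(k^{-1/2+\delta})$.
\item If $f\in\Z[x]$ has degree $D\ge1$ and $k\gg_{f,\delta}\ep^{-2D-\delta}$, then some dilation $f(n)X$ is $\ep$-dense.
\end{enumerate}
\end{known}

Kelly and L\^e \cite{KL} extended part (ii) to higher dimensions. Let
\[
\bA(x)=A_0+xA_1+\dots+x^DA_D=A_0+\bA_*(x),\qquad A_d\in \mathrm M_{L\times N}(\Z),
\]
and let $H$ be the largest absolute value of an entry of $A_1,\dots,A_D$. Subtori are closed, connected and non-trivial. A set is \emph{$\ep$-dense} in a translate $S$ of a subtorus if its intersection with $S$ comes within sup-distance $\ep$ of every point of $S$. Let $k(\ep;L,N,\bA)$ be the largest size of a set $X\subset\T^N$ such that no $\bA(n)X$, $n\ge1$, is $\ep$-dense in any such translate.

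\begin{known}[Kelly--L\^e]\label{KL}
Consider the conditions
\begin{enumerate}[(a)]
\item the columns of $\bA_*(x)$ are linearly independent over $\Q$;
\item $\mathbf v\cdot\bA_*(x)\mathbf w=0$ implies $\mathbf v\cdot A_0\mathbf w=0$, for $\mathbf v\in\Q^L$ and $\mathbf w\in\Q^N$.
\end{enumerate}
They hold if and only if every infinite $X\subset\T^N$ admits a subtorus $\mT\subset\T^L$ such that, for each $\ep>0$, some $\bA(n)X$ is $\ep$-dense in a translate of $\mT$. When they hold,
\[
k(\ep;L,N,\bA)\ll_{N,L,D}H^{c_1}\ep^{-c_2},
\]
with $c_1\le(CD)^NL^{N+1}$ and $c_2\le(CDL)^N$ for an absolute constant $C$.
\end{known}

Kelly and L\^e asked about the optimal exponents, and for a higher-dimensional analogue of Theorem \ref{AP}(i). Bulinski and Fish \cite{BF} later treated the square matrices with $\mathbf v\cdot\bA_*(x)\mathbf w\neq0$ for all non-zero integer vectors $\mathbf v,\mathbf w$, for which $\mT$ can be the full torus. For this subclass Shparlinski \cite{Sh} obtained $c_1=(3N+1)/2+o(1)$ and $c_2=N(2N+1)D+(7N+1)/2+o(1)$.

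We prove a discrepancy theorem for all the matrices of Theorem \ref{KL}. By a \emph{slice} of a finite set $X\subset\T^N$ we mean a pair $(Y,\mT)$, where $Y=X\cap(x_0+F)$ is non-empty, $F\subset\T^N$ and $\mT\subset\T^L$ are subtori, and $\bA(n)F\subset\mT$ for all $n$. Thus $\bA(n)Y$ lies in $\bA(n)x_0+\mT$. Let $\lambda_n$ be the Haar probability measure on this translate, and put
\[
\Delta(n)=\sup_B\left|\frac{\#\{y\in Y:\bA(n)y\in B\}}{|Y|}-\lambda_n(B)\right|,
\]
where $B$ runs over the products of arcs in $\T^L$. Write $\EE\,\phi=\limsup_{R\to\infty}R^{-1}\sum_{n=1}^R\phi(n)$. Let $E\le\min(D,NL)$ be the dimension of the $\Q$-span of the entries of $\bA_*(x)$, and set
\[
\tau=\max(4,D+1),\quad\tau^*=\max(4,E+1)\quad\text{if }D\ge2,
\qquad \tau=\tau^*=2\quad\text{if }D=1 .
\]

\begin{theorem}\label{main}
Let $\bA$ satisfy (a) and (b). Every $X\subset\T^N$ with $k$ elements has a slice such that, for every $\delta>0$,
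\begin{align}
\EE\,\Delta(n)&\ll_{N,L,D,\delta}H^{1/\tau}\,k^{-1/(\tau N)+\delta},\label{mean}\\
\inf_{n\ge1}\Delta(n)&\ll_{N,L,D,\delta}H^{1/\tau^*}k^{-1/(\tau^*N)+\delta}.\label{best}
\end{align}
\end{theorem}

By Markov's inequality, the bound \eqref{mean} holds for $\Delta(n)$ itself outside a set of $n$ of upper density $O(k^{-\delta/2})$. The next theorem shows that neither this statement nor \eqref{mean} holds with a smaller $\tau$. For $D\le3$ it shows that \eqref{best} is sharp too.

\begin{theorem}\label{sharp}
Let $L\ge N\ge1$, $D,H\ge1$ and $\delta>0$. There are a matrix $\bA$ of height $H$ and degree at most $D$ satisfying (a) and (b), and sets $X\subset\T^N$ of arbitrarily large size $k$, such that every slice of $X$ has
\[
\Delta(n)\gg_{D,\delta}H^{1/\tau}k^{-1/(\tau N)-\delta}
\]
on a set of $n$ of density $\gg_{D,\delta}1$. If $D\le3$, this holds for every $n$.
\end{theorem}

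For density we obtain the following strengthening of both parts of Theorem \ref{KL}.

\begin{corollary}\label{dense}
Let $\bA$ satisfy (a) and (b).
\begin{enumerate}[(i)]
\item For $0<\ep<1/2$ and $\delta>0$,
\[
k(\ep;L,N,\bA)\ll_{N,L,D,\delta}
\min\left\{H^N\ep^{-N(L\tau^*+1)-\delta},\ H^{N+\delta}\ep^{-NL\tau^*-\delta}\right\}.
\]
\item Every infinite $X\subset\T^N$ admits a subtorus $\mT$ such that, for each $\ep>0$, the set $\bA(n)X$ is $\ep$-dense in a translate of $\mT$ for all $n$ in a set of density $1$.
\end{enumerate}
\end{corollary}

The exponent $c_1=N$ is optimal, because $h\bA(n)$ sends all $h^N$ points of order dividing $h$ to $0$. The exponents in (i) are also smaller than those of \cite{Sh}. For $N=L=1$ they replace $2D$ in Theorem \ref{AP}(ii) by $4$ for all $D\ge2$. We do not claim that the exponent of $1/\ep$ is optimal; see Section \ref{end}.

When $L=1$ there is no need to pass to a slice, and we can find the exponent of the best dilation for each individual matrix. Put
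\[
\sigma_N=\max\left(2N+2,\ \tfrac12N(N+1)+2\right),
\]
so that $\sigma_1,\sigma_2,\ldots=4,6,8,12,17,\ldots$.

\begin{theorem}\label{row}
Let $\bA$ be a $1\times N$ matrix of degree exactly $D\ge2$ satisfying (a). Let $\Delta_X(n)$ be the discrepancy in $\T$ of $(\bA(n)x)_{x\in X}$, and let $\delta>0$. Every $X\subset\T^N$ with $k$ elements satisfies
\[
\inf_{n\ge1}\Delta_X(n)\ll_{N,D,\delta}H^{N/\sigma_N}k^{-1/\sigma_N+\delta}.
\]
Conversely, for every such $\bA$ there are arbitrarily large $X$ with $\Delta_X(n)\gg_{\bA,\delta}k^{-1/\sigma_N-\delta}$ for all $n$.
\end{theorem}

So the exponent $1/2$ of Theorem \ref{AP}(i) becomes exactly $1/4$ for every non-linear polynomial. For $N\ge3$, the number $\sigma_N$ is Hua's exponent of convergence for the singular series in Tarry's problem \cite{Hua}.

The proofs for polynomial dilations in \cite{AP,KL,BF,Sh} expand a second moment and estimate one complete exponential sum for each pair of points. We use a Fourier restriction inequality for polynomial curves, with a constant that is uniform over all moduli. Its Euclidean model is due to Drury \cite{Dr}. Restriction over finite fields was introduced by Mockenhaupt and Tao \cite{MT}, and over $\Z/q\Z$ it was developed by Hickman and Wright \cite{HW}, whose Theorem 7.1 treats the moment curve modulo prime powers. Our local estimate adapts the multilinear use of Plancherel's theorem familiar from \cite{Ch} and the induction on scales of Bourgain and Guth \cite{BG}. The further point is that the local norms are so close to $1$ that their product over all primes converges. The rarity of moduli with large complete sums, which lies behind this, was exploited differently in \cite{Sh}.

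Section \ref{prelim} collects standard tools, and Section \ref{restriction} contains the restriction inequality. The upper bounds are proved in Section \ref{upper}, using also a higher-dimensional form of a counting estimate of Alon and Peres. The examples are built in Section \ref{lower}, and Section \ref{end} describes what remains open.

\section{Notation and preliminaries}\label{prelim}

\subsection{Notation}
Implied constants may depend on $N,L,D$ and on the exponents $\delta,s,s_1$. The value of $\delta>0$ may change from line to line. We write $e(t)=e^{2\pi it}$, $s'=s/(s-1)$, and $w(\bm)=\prod_i\max(1,|m_i|)^{-1}$. Norms on discrete sets refer to counting measure, and $\Z_p$ has measure $1$. The group of $\bm\in\Z^L$ vanishing on $\mT$ is $\mT^\perp$. For a slice we put
\[
S_\bm(n)=\frac1{|Y|}\sum_{y\in Y}e(\bm\cdot\bA(n)y).
\]

For a closed subgroup $K\subset\T^N$, let $\vol(K)\ge1$ be its total Euclidean volume in dimension $\dim K$; for finite $K$ this is $|K|$. If a character $u$ is non-trivial on the identity component of $K$, the coarea formula gives
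\begin{equation}\label{coarea}
\vol(K\cap\ker u)=|u|_K\vol(K),
\end{equation}
where $|u|_K$ is the Euclidean norm of $u$ as a linear form on $\Lie K$.

\subsection{Preliminaries}
We need the Erd\H os--Tur\'an--Koksma inequality relative to a subtorus.

\begin{lemma}\label{ETK}
For every slice and every integer $M\ge1$,
\[
\Delta(n)\ll\frac1M+\sum_{\|\bm\|_\infty\le M,\ \bm\notin\mT^\perp}w(\bm)|S_\bm(n)|.
\]
Conversely, $|S_{\mathbf e_i}(n)|\ll\Delta(n)$ for each coordinate vector $\mathbf e_i\notin\mT^\perp$.
\end{lemma}

\begin{proof}
Discard the coordinates that vanish on $\mT$. The remaining marginals of $\lambda_n$ are Lebesgue measure, so the converse is Koksma's inequality.

For an arc $I_i$, Selberg's polynomials \cite[Chapter 1]{Mo} give trigonometric polynomials $a_i,b_i$ of degree at most $M$ with $|1_{I_i}-a_i|\le b_i$ and $\int b_i=1/(M+1)$. Both are $O(1)$ and have $m$-th Fourier coefficient $O(1/\max(1,|m|))$. Hence $|\prod1_{I_i}-\prod a_i|\ll\sum b_i$. Integrate against the two measures in the definition of $\Delta(n)$. Their Fourier coefficients agree on $\mT^\perp$, those of $\lambda_n$ vanish elsewhere, and $\int b_i\,d\lambda_n\le1/M$.
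\end{proof}

Alon and Peres \cite[Proposition 1.3]{AP} proved that for every finite $Z\subset\T$ and $Q\ge1$,
\begin{equation}\label{APcount}
\sum_{1\le q\le Q}\#\{(x,y)\in Z^2:q(x-y)=0\}\ll(Q|Z|)^{1+\delta}.
\end{equation}

\begin{lemma}\label{weighted}
If $g:\T\to[0,\alpha]$ is supported on at most $k$ points, then
\[
\sum_{1\le q\le Q}\ \sum_{q(x-y)=0}g(x)g(y)\ll(Qk)^\delta Q\alpha\|g\|_1 .
\]
\end{lemma}

\begin{proof}
The square root of the left side is a norm of $g$. Write $g=\int_0^\alpha1_{g>t}\,dt$, and apply Minkowski's inequality, \eqref{APcount} and Cauchy--Schwarz.
\end{proof}

\section{The restriction inequality}\label{restriction}

Let $\mP\cong\Z^D$ be the group of integer polynomials of degree at most $D$ without constant term. A sublattice $V$ is \emph{saturated} if $\mP/V$ is torsion-free. In that case $\T_V=(V\otimes\R)/V$ is a subtorus of $\T^D$, and $e(P(n))$ is well defined for $P\in\T_V$. For $1\le r\le\ell\le D$ put
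\[
d(r,\ell)=r\ell-\tfrac12r(r-1),\qquad
\sigma(r,\ell)=\max\left(2r+2,\ \tfrac12r(r+1)+2,\ d(r,\ell)+1\right).
\]
Given non-empty compact open sets $U_p\subset\Z_p$, define $\EE^*\phi$ as follows. Average $\phi(n)$ over the $1\le n\le R$ that lie in $U_p$ for all $p\le z$, and take the upper limit as $R\to\infty$ and then as $z\to\infty$. This functional is monotone and subadditive, and $\inf\phi\le\EE^*\phi$.

\begin{proposition}\label{global}
Let $V_0\subset\mP$ be saturated of rank $\ell$. One can choose the $U_p$, with $\EE^*=\EE$ if $V_0=\mP$, so that
\[
\EE^*\Big|\sum_{P\in\T_V}g(P)e(P(n))\Big|\ll_{D,s}\|g\|_{s'}
\]
for every saturated $V\subset V_0$ of rank $r\ge1$, every $s>\sigma(r,\ell)$ and every finitely supported $g:\T_V\to\C$. If $D=1$, this holds for all $s\ge2$.
\end{proposition}

We first work at a single prime $p$. A \emph{curve} is an $r$-tuple $\gamma$ of polynomials in $\Z_p[t]$, of degree at most $D$, whose non-constant parts are linearly independent modulo $p$. For an $r$-element set $I\subset\{1,\dots,D\}$, let $\Sigma I$ be the sum of its elements, and put
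\[
M_I(\gamma;t)=\det\big(\gamma^{(i)}(t)/i!\big)_{i\in I},\qquad W_\gamma(t)=M_{\{1,\dots,r\}}(\gamma;t).
\]
At each $t\in\Z_p$ some $M_I$ is a unit. We say that $\gamma$ has \emph{weight at most $d$} at $t$ if this happens with $\Sigma I\le d$.

If $p>D$, then $W_\gamma$ has at most $D^2$ roots modulo $p$. Indeed, after a change of basis the reduced components are monic of distinct degrees $n_j\in[1,D]$. The leading coefficient of the reduced Wronskian is then $\det\binom{n_j}{i}$, which is non-zero modulo $p$ by Vandermonde's formula.

On a ball $B=a+p^j\Z_p$, $j\ge1$, we can write
\[
\gamma(a+p^jt)=\gamma(a)+G\gamma_B(t),
\]
where $\gamma_B$ is a curve and $G\in\mathrm M_r(\Z_p)$. Let $v(B)$ be the valuation of $\det G$. Then
\begin{equation}\label{minors}
p^{j\Sigma I}M_I(\gamma;a+p^jt)=\det G\cdot M_I(\gamma_B;t).
\end{equation}
In particular $v(B)\ge j\Sigma I$ whenever $M_I(\gamma_B;t)$ is a unit. If $\gamma$ has weight at most $d$ at $a$, then $v(B)\le jd$, and hence $\gamma_B$ has weight at most $d$ everywhere. Finally, put
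\[
\mE h(\xi)=\int_{\Z_p}h(t)e(\xi\cdot\gamma(t))\,dt\qquad(\xi\in(\Q_p/\Z_p)^r),
\]
and write $h_B=h1_B$.

\begin{lemma}\label{local}
Let $U$ be a union of classes modulo $p$ on which $\gamma$ has weight at most $d$, and let $s>\max(2r,d+1)$. Then $\|\mE h\|_s\ll(\log p)\|h\|_s$ for all $h$ supported on $U$.
\end{lemma}

\begin{proof}
Let $\mK_n$ be the best constant, over all such $\gamma$ and $U$, when the norm on the left is restricted to $p^n\xi=0$. It is finite. Regard that norm as an integral over $p^{-n}\Z_p^r$, which $G^t$ maps into itself. For a ball $B\subset U$ of radius $p^{-j}$, the substitutions $t\mapsto a+p^jt$ and $\xi\mapsto G^t\xi$ give
\begin{equation}\label{rescale}
\sum_{p^n\xi=0}|\mE h_B(\xi)|^s\le p^{v(B)-j(s-1)}\mK_n^s\|h_B\|_s^s
\le p^{-j(s-1-d)}\mK_n^s\|h_B\|_s^s .
\end{equation}

Put $J=\det(\gamma'(t_1),\dots,\gamma'(t_r))$. By B\'ezout's theorem, each fibre of the map $(t_i)\mapsto\sum\gamma(t_i)$ has at most $D^r$ points with $J\ne0$. If $|J|_p\ge\kappa_0>0$ on a product of balls $b_1\times\dots\times b_r$, a change of variables and Plancherel's theorem therefore give
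\begin{equation}\label{multi}
\Big\|\prod_i\mE h_{b_i}\Big\|_2^2\le D^r\kappa_0^{-1}\prod_i\|h_{b_i}\|_2^2 .
\end{equation}

\emph{Step 1: $\mK=\sup_n\mK_n$ is finite for each $p$.}
Choose $j$ with $p^j>D$ and $rDp^{-j(s-1-d)/s}\le1/2$, and put $\kappa=|D!|_pp^{-jD}$. For primitive $\zeta\in\Z_p^r$, the polynomial $\zeta\cdot\gamma'$ has a coefficient of size at least $|D!|_p$. Factoring it over $\overline{\Q}_p$ shows that $|\zeta\cdot\gamma'(t)|_p\ge\kappa$ outside at most $D$ exceptional balls of radius $p^{-j}$.

Partition $\Z_p$ into small balls of a fixed radius $\varrho<\kappa^r$, and fix $\xi$. We choose small balls $b_1,\dots,b_r$ and points $t_i\in b_i$ in turn. At stage $i$, take a primitive $\zeta_i$ orthogonal to $\gamma'(t_1),\dots,\gamma'(t_{i-1})$. Let $b_i$ maximize $|\mE h_b(\xi)|$ among the small balls outside the exceptional balls of $\zeta_i$. Contraction with $\zeta_i$ shows inductively that $|\gamma'(t_1)\wedge\dots\wedge\gamma'(t_i)|_p\ge\kappa^i$. So $|J|_p\ge\kappa^r$ on $\prod b_i$. Separating all the exceptional balls from the rest, we get
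\[
|\mE h(\xi)|\le rD\max_B|\mE h_B(\xi)|+\varrho^{-1}\prod_i|\mE h_{b_i}(\xi)|^{1/r},
\]
where $B$ runs over the balls of radius $p^{-j}$. Summing \eqref{multi} over the possible tuples $(b_i)$ shows that the last term has $\ell^{2r}$ norm, and hence $\ell^s$ norm, $O_p(\|h\|_2)$. By \eqref{rescale}, $\mK_n\le\mK_n/2+O_p(1)$.

\emph{Step 2: large $p$.}
Let $p>D$. A proper subspace of $\F_p^r$ then contains $\gamma'(t)$ for at most $D$ values $t\in\F_p$. We claim that for $T\subset\F_p$ the equation
\[
\gamma(t_1)+\dots+\gamma(t_r)=\gamma(t_{r+1})+\dots+\gamma(t_{2r})
\]
has $O(|T|^r)$ solutions in $T^{2r}$. If the $\gamma'(t_i)$ span $\F_p^r$, then $r$ of the variables are determined by the others up to $D^r$ choices. Otherwise their span is a proper subspace generated by fewer than $r$ of them, and each remaining variable has at most $D$ values. This proves the claim. It follows that for any complex numbers $c_t$,
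\begin{equation}\label{Lambda}
p^{-r}\sum_{\zeta\in\F_p^r}\Big|\sum_{t\in\F_p}c_te(\zeta\cdot\gamma(t)/p)\Big|^{2r}\ll(\log p)^{2r}\|c\|_2^{2r}.
\end{equation}
Here the terms with $|c_t|<\|c\|_2/p$ are bounded trivially, and the rest are split into $O(\log p)$ dyadic classes.

Put $a_t(\xi)=\mE h_{t+p\Z_p}(\xi)$, so that $a_t(\xi+\zeta/p)=e(\zeta\cdot\gamma(t)/p)a_t(\xi)$. On each coset of the $p$-torsion subgroup, fix $D$ residues $t$ with the largest $|a_t|$, and let $\sum'$ omit them. Choosing $t_1,\dots,t_r$ successively with independent tangent vectors gives
\[
\Big({\sum_t}'|a_t|^2\Big)^r\le\sum_{J(t_1,\dots,t_r)\not\equiv0\ (p)}\ \prod_i|a_{t_i}|^2 .
\]
By \eqref{Lambda} on each coset and then \eqref{multi}, $\|\sum'a_t\|_{2r}\ll(\log p)\|h\|_2$. Since $|\mE h|\le D\max_t|a_t|+|\sum'a_t|$, inequality \eqref{rescale} yields
\[
\mK\le Dp^{-(s-1-d)/s}\mK+O(\log p).
\]
This proves the lemma for large $p$, and Step 1 covers the remaining primes.
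\end{proof}

For a larger exponent, the constant improves to nearly $1$.

\begin{lemma}\label{nearone}
In Lemma \ref{local}, suppose also that $p>D^2$, that $U$ omits at most $D^2$ classes, and that $s>\max(2r+2,\frac12r(r+1)+2)$. Let $\mu$ be normalized Haar measure on $U$, and define $\mE_\mu$ with $d\mu$ in place of $dt$. Then for some $c=c(D,s)>0$,
\[
\|\mE_\mu h\|_s\le(1+O(p^{-1-c}))\|h\|_{L^s(\mu)} .
\]
\end{lemma}

\begin{proof}
We may assume that $p$ is large. We first bound $\beta=\sum_{\xi\ne0}|\mE_\mu1(\xi)|^s$. By Weil's bound, the $\xi$ of order $p$ contribute $O(p^{r-s/2})$. If $\xi=\zeta/p^j$ with $\zeta$ primitive and $j\ge2$, the shifts $t\mapsto t+p^{j-1}u$ show that
\begin{equation}\label{stationary}
\mE1_{a+p\Z_p}(\xi)=0\quad\text{unless}\quad\zeta\cdot\gamma'(a)\equiv0\pmod p .
\end{equation}
This leaves at most $D$ classes $B\subset U$, so $|\mE_\mu1(\xi)|^s\ll\sum_B|\mE1_B(\xi)|^s$. By \eqref{rescale}, these $\xi$ contribute $O((\log p)^s\sum_Bp^{v(B)-s})$. We always have $v(B)\le d$, and $v(B)\le r(r+1)/2$ away from the roots of $W_\gamma$ modulo $p$. Hence
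\[
\beta\ll p^{r-s/2}+(\log p)^s\big(p^{1+r(r+1)/2-s}+p^{d-s}\big)\ll p^{-1-c}.
\]

Fix $s_1$ with $\max(2r,d+1)<s_1<s$. Norms on $U$ now refer to $\mu$, and $c'>0$ denotes a small constant. Let $\|h\|_s=1$ and $a=\max|\mE_\mu h|\le1$. Put $\theta=p^{-1/(2ss_1)}$. By Lemma \ref{local} with exponent $s_1$, the set $\Omega=\{|\mE_\mu h|\ge\theta\}$ has $O(p^{1/(2s)}(\log p)^{s_1})$ elements. Its characters have pairwise inner products at most $\beta^{1/s}\ll p^{-1/s}$ in $L^2(\mu)$, so their Gram matrix has norm $1+O(p^{-c'})$. Therefore
\[
\|\mE_\mu h\|_s^s\le a^{s-2}\sum_\Omega|\mE_\mu h|^2+\theta^{s-s_1}\|\mE_\mu h\|_{s_1}^{s_1}
\le a^{s-2}+O(p^{-c'}).
\]
We are done unless $a\ge1-O(p^{-c'})$.

In that case multiply $h$ by a character and a unimodular constant so that $h=a+g$ with $\int g\,d\mu=0$. Then $\|g\|_2^2\le1-a^2\ll p^{-c'}$. For $1/2\le a\le1$ and $z\in\C$, strict convexity gives
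\[
|a+z|^s\ge a^s+sa^{s-1}\operatorname{Re}z+c_s(|z|^2+|z|^s)
\]
with $c_s>0$. Integrating, we get $1\ge a^s+c_s\|g\|_{s_1}^{s_1}$. On the other hand, for large $p$, Lemma \ref{local} gives
\[
\|\mE_\mu g\|_s^s\le\|g\|_2^{s-s_1}\|\mE_\mu g\|_{s_1}^{s_1}\le2^{-s}c_s\|g\|_{s_1}^{s_1}.
\]
Thus $\|\mE_\mu h\|_s^s\le a^s+2^s(\beta+\|\mE_\mu g\|_s^s)\le1+2^s\beta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{global}]
The case $D=1$ is orthogonality. In general, let $\gamma_0$ and $\gamma$ be bases of $V_0$ and $V$. They are curves for every $p$. Wherever $W_{\gamma_0}$ is a unit, some $M_I(\gamma;t)$ with $I\subset\{1,\dots,\ell\}$ is a unit, so $\gamma$ has weight at most $d(r,\ell)$.

For $p>D^2$, let $U_p$ be the set where $W_{\gamma_0}$ is a unit. If $V_0=\mP$, then $W_{\gamma_0}=\pm1$ and we take $U_p=\Z_p$ for all $p$.

Otherwise let $p\le D^2$. By compactness of the space of curves, there is $j=j(D)$ such that $W_{\gamma_0}(a)\not\equiv0\pmod{p^j}$ for some $a$. Take $U_p=B=a+p^j\Z_p$. By \eqref{minors}, the Wronskian of $(\gamma_0)_B$ is a unit everywhere. Hence $\gamma_B$ has weight at most $d(r,\ell)$ everywhere. Lemma \ref{local} applies to $\gamma_B$, and rescaling costs a bounded factor because $v(B)\le jD^2$.

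Let $\mu_p$ be normalized Haar measure on $U_p$. By Lemmas \ref{local} and \ref{nearone}, the norms of the operators $\mE_{\mu_p}:L^s(\mu_p)\to\ell^s$ have bounded partial products. Their adjoints map $\ell^{s'}$ to $L^{s'}(\mu_p)$ with the same norms. We apply them one prime at a time, using $(\Q/\Z)^r=\bigoplus_p(\Q_p/\Z_p)^r$, Fubini's theorem and the Chinese remainder theorem. For $g$ supported on torsion points this gives
\begin{equation}\label{torsion}
\EE^*\Big|\sum_Pg(P)e(P(n))\Big|^{s'}\ll\|g\|_{s'}^{s'} .
\end{equation}

For general $g$, split the support into cosets of the torsion subgroup. The sum becomes $\sum_ie(P_i(n))\phi_i(n)$, where the $\phi_i$ are periodic and $P_i-P_{i'}$ has an irrational coefficient for $i\ne i'$. By Weyl's theorem, the $e(P_i(n))$ are orthonormal on every arithmetic progression. On a progression where all $\phi_i$ are constant, the mean modulus of the sum is thus at most $(\sum|\phi_i|^2)^{1/2}\le(\sum|\phi_i|^{s'})^{1/s'}$. Average over the progressions, and use H\"older's inequality and \eqref{torsion}.
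\end{proof}

\section{The upper bounds}\label{upper}

\subsection{The choice of slice}
Put $\Lambda=k^{1/N}/2$. We may assume $\Lambda\ge1$. Among all translates $x_0+F$ of closed connected subgroups of $\T^N$, choose one maximizing
\[
\frac{|X\cap(x_0+F)|}{\vol(F)\Lambda^{\dim F}} .
\]
The ratio is $2^N$ for $\T^N$ and at most $1$ for a point, and only finitely many subtori have bounded volume. So the maximum is attained, $F$ is non-trivial, and $\vol(F)\le k$. Let $\nu$ be the uniform probability measure on $Y=X\cap(x_0+F)$. Applying maximality to each connected component, we obtain
\begin{equation}\label{spread}
\nu(x+K)\le\Lambda^{\dim K-\dim F}\,\frac{\vol(K)}{\vol(F)}
\end{equation}
for every closed subgroup $K\subset F$ and every $x$.

Let $\mT=A_0F+\dots+A_DF$, which is non-trivial by (a). For $\bm\in\Z^L$ define the homomorphism $\varphi_\bm(y)=\bm\cdot\bA_*(x)y\in\T_\mP$, and let $r_\bm=\dim\varphi_\bm(F)$. Applying (b) to a rational basis of $\Lie F$ shows that $r_\bm\ge1$ for $\bm\notin\mT^\perp$.

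To prove \eqref{mean} we take $V_0=\mP$. To prove \eqref{best} we take the saturation of the lattice generated by the entries of $\bA_*$. Let $\ell$ be the rank of $V_0$, and let $\tau_0$ be $\tau$ or $\tau^*$ accordingly. For $D\ge2$ we have $\tau_0=\max(4,\ell+1)$, and the definition of $\sigma$ gives
\begin{equation}\label{slack}
\sigma(1,\ell)=\tau_0,\qquad\sigma(r,\ell)\le r(\tau_0-1)\quad(2\le r\le\ell).
\end{equation}

Let $\bm\notin\mT^\perp$, and let $\nu_\bm$ be the image of $\nu$ under $\varphi_\bm$. It lives on a translate of $\varphi_\bm(F)=\T_V$, with $V\subset V_0$ of rank $r_\bm$. The factors $e(\bm\cdot A_0y)$ have modulus $1$, so Proposition \ref{global} gives
\begin{equation}\label{push}
\EE^*|S_\bm(n)|\ll\|\nu_\bm\|_{s'}\le\|\nu_\bm\|_\infty^{1/s}
\end{equation}
for $s>\sigma(r_\bm,\ell)$, or for $s\ge2$ if $D=1$. Some $r_\bm$ of the characters $A_d^t\bm$, $d\ge1$, are independent on $F$. By \eqref{coarea} and \eqref{spread}, $\|\nu_\bm\|_\infty\ll(H\|\bm\|_\infty/\Lambda)^{r_\bm}$. Hence
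\begin{align}
\EE^*|S_\bm(n)|&\ll(H\|\bm\|_\infty/\Lambda)^{1/(\tau_0+\delta)}&&\text{if }r_\bm\ge1,\label{weyl1}\\
\EE^*|S_\bm(n)|&\ll(H\|\bm\|_\infty/\Lambda)^{1/(\tau_0-1+\delta)}&&\text{if }r_\bm\ge2.\label{weyl2}
\end{align}

\subsection{Counting collisions}
For $r_\bm=1$, the factor $\|\bm\|_\infty$ in \eqref{weyl1} would spoil the discrepancy exponent. The following extension of \eqref{APcount} removes it on average. For a character $u$, put $c(u)=\sum_y\nu(y)\nu(y+\ker u)$.

\begin{proposition}\label{collisions}
Let $H,M\le k$, let $u_1,\dots,u_L\in\Z^N$ have length $O(H)$, and put $u(\bm)=\sum m_iu_i$. Then
\[
\sum_{\|\bm\|_\infty\le M,\ u(\bm)|_F\ne0}w(\bm)\,c(u(\bm))\ll k^\delta H/\Lambda .
\]
\end{proposition}

\begin{proof}
Cover the range of $\bm$ by $O((\log2k)^L)$ boxes $\mB$ of integer points. The $i$-th side is $\pm[R_i,2R_i)$ with $R_i\le M$ a power of $2$, or is $\{0\}$, in which case $R_i=1$. On $\mB$ we have $w(\bm)\le1/|\mB|$. Fix $\mB$ and $z>0$. Let
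\[
\Omega_\bm=\{y\in Y:\nu(y+\ker u(\bm))\ge z\}
\]
if $u(\bm)|_F\ne0$, and let $\Omega_\bm=\emptyset$ otherwise. Let $\rho$ be the average of $\nu(\Omega_\bm)$ over $\mB$. We may assume $\rho>0$, and we take a power of two $B$ with $8L/\rho\le B<16L/\rho$. We shall prove
\begin{equation}\label{goal}
z\ll k^\delta BH/\Lambda .
\end{equation}
This says that $\rho\ll k^\delta H/(\Lambda z)$, and integration over $1/k\le z\le1$ gives the proposition.

Call $i$ \emph{long} if $R_i\ge B$ and $u_i|_F\ne0$. Let $\mathcal W$ be the span of the long $u_i$, as linear forms on $\Lie F$. Modulo $\mathcal W$, each $u(\bm)$ equals a form of norm $O(BH)$. If no index is long, \eqref{goal} follows from \eqref{coarea} and \eqref{spread}. Otherwise let $i_0$ be a long index with $R=R_{i_0}$ maximal. Choose a set $I\ni i_0$ of long indices such that $(u_i)_{i\in I}$ is a basis of $\mathcal W$, and put $j=|I|$.

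We give each pair $(\bm,y)$ with $\bm\in\mB$ and $y\in\Omega_\bm$ the mass $\nu(y)/|\mB|$. The total mass is $\rho$. We now discard two kinds of pairs.

\emph{First kind.}
Let $F_1$ be the identity component of $F\cap\bigcap_{i\in I\setminus\{i_0\}}\ker u_i$. Write $u_{i_0}|_{F_1}$ as a non-zero multiple of a primitive character $\chi$ of $F_1$. If $u(\bm)\in\mathcal W$, then $u(\bm)|_{F_1}=q(\bm)\chi$ for an integer $q(\bm)$. With the other coordinates fixed, $q(\bm)$ is an injective function of $m_{i_0}$. Moreover $|q(\bm)|\le Q$ for some $Q\ge1$ with $Q\asymp HR/|\chi|_{F_1}$. By \eqref{coarea}, $1/|\chi|_{F_1}\le\vol(F_1)\ll k^L$, so $Q\ll k^{L+2}$.

Put $b=\Lambda^{-j}\vol(F_1)/\vol(F)$. By \eqref{coarea} and \eqref{spread}, each coset of $\ker\chi$ has $\nu$-measure at most $|\chi|_{F_1}b$. Apply Lemma \ref{weighted} within each coset of $F_1$, and sum over the cosets. It shows that
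\[
g_\bm(y)=\nu\big(y+(F_1\cap\ker u(\bm))\big)
\]
has integral at most $Ck^\delta Hb$ over the pairs with $u(\bm)\in\mathcal W$ and $q(\bm)\ne0$, where $C=O(1)$. Among the pairs with $u(\bm)\in\mathcal W$, discard those with $q(\bm)=0$ or $g_\bm(y)>CBk^\delta Hb$. Their mass is at most $1/R+1/B\le2/B$.

\emph{Second kind.}
For $i\in I$, cut the lines of $\mB$ in direction $\mathbf e_i$ into blocks of $B$ consecutive points. Let $\beta_i(\bm)$ be the block containing $\bm$. Discard $(\bm,y)$ if, for some $i\in I$,
\[
\#\{\bm'\in\beta_i(\bm):y\in\Omega_{\bm'}\}\le1+\frac1{8L}\sum_{\bm'\in\beta_i(\bm)}\nu(\Omega_{\bm'}).
\]
Summing over the blocks, we see that these pairs have mass at most $L/B+\rho/8$.

Altogether we have discarded mass at most $\rho/2$. So there is an $\bm$ for which the surviving set $\Omega'\subset\Omega_\bm$ has $\nu(\Omega')\ge\nu(\Omega_\bm)/2>0$. Put $I'=I$ if $u(\bm)\notin\mathcal W$, and $I'=I\setminus\{i_0\}$ otherwise. Summing over all choices of $\bm^i\in\beta_i(\bm)\setminus\{\bm\}$ for $i\in I'$, we get
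\[
\sum_{(\bm^i)}\nu\Big(\Omega'\cap\bigcap_{i\in I'}\Omega_{\bm^i}\Big)
\gg\nu(\Omega_\bm)\prod_{i\in I'}\ \sum_{\bm'\in\beta_i(\bm)}\nu(\Omega_{\bm'}).
\]
Hence for some $\bm^i=\bm+a_i\mathbf e_i$ with $0<|a_i|<B$, the intersection has measure $\gg\pi:=\nu(\Omega_\bm)\prod_{i\in I'}\nu(\Omega_{\bm^i})>0$.

Each $\Omega_{\bm'}$ meets at most $\nu(\Omega_{\bm'})/z$ cosets of $\ker u(\bm')$. The intersection is therefore covered by at most $\pi z^{-|I'|-1}$ cosets of
\[
K=K'\cap\ker u(\bm),\qquad\text{where}\quad K'=F\cap\bigcap_{i\in I'}\ker(a_iu_i).
\]
One of these cosets satisfies
\begin{equation}\label{heavy}
\nu(\Omega'\cap(x+K))\gg z^{|I'|+1}.
\end{equation}
Note also that $\vol(K')\ll(BH)^{|I'|}\vol(F)$, by \eqref{coarea}.

If $u(\bm)\notin\mathcal W$, then $0<|u(\bm)|_{K'}\ll BH$. So \eqref{spread} bounds the left side of \eqref{heavy} by $O((BH/\Lambda)^{j+1})$.

If $u(\bm)\in\mathcal W$, then $K'$ consists of $\vol(K')/\vol(F_1)$ cosets of $F_1$. Thus $x+K$ consists of at most that many cosets of $F_1\cap\ker u(\bm)$. Each of these that meets $\Omega'$ has measure at most $CBk^\delta Hb$. So the left side of \eqref{heavy} is $O(k^\delta(BH/\Lambda)^j)$. In both cases \eqref{goal} follows.
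\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\eta=(H/\Lambda)^{1/\tau_0}$. We may assume $\eta<1$. Apply Lemma \ref{ETK} with $M=\lceil1/\eta\rceil$, noting that the weights $w(\bm)$ sum to $O((\log2k)^L)$.

Since $HM/\Lambda\ll\eta^{\tau_0-1}$, the terms with $r_\bm\ge2$ contribute $O(k^\delta\eta)$ to $\EE^*\Delta(n)$, by \eqref{weyl2}.

If $r_\bm=1$, choose $d\ge1$ such that $A_d^t\bm$ is non-trivial on $F$. For $s=\tau_0+\delta$, \eqref{push} and interpolation between $\ell^1$ and $\ell^2$ give
\[
\EE^*|S_\bm(n)|\ll\|\nu_\bm\|_2^{2/s}\le c(A_d^t\bm)^{1/s}.
\]
By H\"older's inequality and Proposition \ref{collisions}, applied for each $d$, these terms also contribute $O(k^\delta\eta)$. Thus $\EE^*\Delta(n)\ll k^\delta\eta$. The two choices of $V_0$ give \eqref{mean} and \eqref{best}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dense}]
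By pigeonholing and translation invariance, a cube of side $2\ep$ centred on the support of $\lambda_n$ has $\lambda_n$-measure $\gg\ep^L$. So $\Delta(n)\gg\ep^L$ whenever $\bA(n)Y$ fails to be $\ep$-dense in its translate of $\mT$. The second bound in (i) now follows from \eqref{best}.

For the first bound, fix a smooth even probability density $\phi$ supported in $[-1/2,1/2]^L$, and put $b_\bm=|\widehat\phi(\ep\bm)|^2$. The function $\sum b_\bm e(\bm\cdot t)$ is supported within distance $\ep$ of $0$. Suppose that $\bA(n)Y$ has no point within $\ep$ of some point of its translate of $\mT$. Centre the function at that point and average it over $\bA(n)Y$. The terms with $\bm\in\mT^\perp$ contribute at least $b_0=1$, so $\sum_{\bm\notin\mT^\perp}b_\bm|S_\bm(n)|\ge1$. If this happens for every $n$, we truncate the convergent sum and apply \eqref{weyl1} to get
\[
1\ll\ep^{-L}\big(H/(\ep\Lambda)\big)^{1/(\tau^*+\delta)} .
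\]
This is the first bound.

For (ii), let $F$ be a subtorus of least dimension that has a translate containing infinitely many points of $X$, and put $\mT=\sum_dA_dF$. Cosets of proper closed subgroups of $F$ meet $X$ in finite sets. So for any $M$ and $k$ we can choose $k$ points of $X$ in that translate on which $\varphi_\bm$ is injective for all $\bm\notin\mT^\perp$ with $\|\bm\|_\infty\le M$. By \eqref{push} with $V_0=\mP$ and Lemma \ref{ETK}, such sets have $\EE\,\Delta(n)$ as small as we please. Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{row}]
Fix $s>\sigma_N=\sigma(N,N)$, and let $m_*$ denote push-forward under multiplication by $m$. We first show that every $Z\subset\T^N$ with $|Z|\le k$ satisfies
\begin{equation}\label{multiples}
\sum_{m=1}^k\frac1m\|m_*1_Z\|_{s'}\ll k^\delta|Z|^{1/s'} .
\end{equation}
Split $Z$ into $O((\log2k)^N)$ classes $Z'$ on which each of the numbers $\#\{y\in Z:y_i=x_i\}$ lies in a fixed range $[h_i,2h_i)$. The $i$-th projection $Z'_i$ of $Z'$ has at most $|Z|/h_i$ points. Let $n_i(m,x)=\#\{t\in Z'_i:m(t-x_i)=0\}$. At most $\prod_in_i(m,x)$ points $y\in Z'$ have $my=mx$, and $s'-1\le1/N$. Hence for $M\le k$, \eqref{APcount} gives
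\[
\sum_{m\le M}\|m_*1_{Z'}\|_{s'}^{s'}\le\sum_i\sum_{m\le M}\sum_{x\in Z'}n_i(m,x)\ll k^\delta M|Z| .
\]
H\"older's inequality on dyadic ranges of $m$ yields \eqref{multiples}.

Let $V_0$ be the saturation of the lattice generated by the entries of $\bA_*$. It has rank $N$ by (a). The map $\varphi_1:\T^N\to\T_{V_0}\cong\T^N$ has a kernel of size $\kappa\ll H^N$, as one sees from a non-zero $N\times N$ minor. It therefore pushes $1_X$ forward to $1_{Z_1}+\dots+1_{Z_\kappa}$, for some sets with $\sum|Z_l|=k$. Lemma \ref{ETK} with $Y=X$, Proposition \ref{global} and \eqref{multiples} give
\[
\EE^*\Delta_X(n)\ll\frac1k+k^{\delta-1}\sum_{l\le\kappa}|Z_l|^{1/s'}\ll k^\delta(\kappa/k)^{1/s}.
\]
Now take $s$ close to $\sigma_N$.
\end{proof}

\section{The lower bounds}\label{lower}

\begin{proof}[Proof of Theorem \ref{sharp}]
We first find a monomial $f$ and arbitrarily large sets $Z_0\subset\Q/\Z$ such that
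\begin{equation}\label{bias}
\frac1{|Z_0|}\Big|\sum_{z\in Z_0}e(f(n)z)\Big|\gg|Z_0|^{-1/\tau-\delta}
\end{equation}
for the required values of $n$. Let $P$ be large.

If $D=1$, take $f=x$ and the fractions $a/p$ with $P<p\le2P$ and $0<a<p$. The sum is $\sum_p(p1_{p\mid n}-1)$. For every $n$, its modulus is at least the number of these primes.

If $D=2$ or $3$, take $f=x^2$ and the fractions $a/p$ with $P<p\le2P$, $p\equiv1\pmod4$ and $a$ a non-zero square modulo $p$. By Gauss's evaluation, each $p$ contributes at least $(\sqrt p-1)/2$ for every $n$. In both cases $|Z_0|\asymp P^2/\log P$, and \eqref{bias} follows.

If $D\ge4$, take $f=x^D$ and the non-zero fractions $a/p^D$ with $P^{1-\theta}<p\le P$, where $\theta>0$ is small in terms of $\delta$ and $D$. Then $|Z_0|\asymp P^{D+1}/\log P$, and the sum is $\sum_p(p^D1_{p\mid n}-1)$. This is $\gg P^{D(1-\theta)}$ when one of the primes divides $n$. By Mertens' theorem such $n$ have density $\theta+o(1)$. So \eqref{bias} holds again.

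Let $\bA$ be $Hf(x)I_N$ followed by $L-N$ zero rows, and let $Z=\{z\in\T:Hz\in Z_0\}$. Choose real numbers $\theta(z_1,\dots,z_i)$, for $1\le i<N$ and $z_1,\dots,z_i\in Z$, that together with $1$ are linearly independent over $\Q$. Put
\[
X=\big\{\big(z_1,\ z_2+\theta(z_1),\ \dots,\ z_N+\theta(z_1,\dots,z_{N-1})\big):z_1,\dots,z_N\in Z\big\}.
\]
Then $k=(H|Z_0|)^N$.

Consider any slice, and let $i$ be the first coordinate that does not vanish on $\mT$. Since $F\times\{0\}\subset\mT$, we have $i\le N$, and the first $i-1$ coordinates vanish on $F$. So $z_1,\dots,z_{i-1}$ are constant on $Y$. If $z_i$ is also constant, then $|S_{\mathbf e_i}(n)|=1$.

Otherwise take two points of $Y$ with different $z_i$. By Kronecker's theorem, a multiple of their difference generates a dense subgroup of $\{0\}^i\times\T^{N-i}$. As $F$ is connected and its $i$-th coordinate is non-trivial, $F=\{0\}^{i-1}\times\T^{N-i+1}$. Thus $z_i$ is uniformly distributed over $Z$ as we run through $Y$, and $|S_{\mathbf e_i}(n)|$ equals the left side of \eqref{bias}. In either case, the last part of Lemma \ref{ETK} completes the proof.
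\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{row}]
Constants may now depend on $\bA$. Put $\gamma(t)=\bA(t)^t$, which is a curve for all large $p$, and let $Q$ be a large integer. We give one construction for each term in the definition of $\sigma_N$.

\emph{The exponent $2N+2$.}
We claim that for a set of $\asymp Q/\log Q$ primes $p\in(Q,2Q]$ there are functions $\psi_p:\F_p^N\to\R$ with sum zero such that
\begin{equation}\label{psi}
\psi_p(\gamma(t))\ge c>0\ \text{ for all }t,\qquad
\sum_b\psi_p(b)e(a\cdot b/p)\ll\sqrt p\ \text{ for all }a .
\end{equation}
Let $R(b)=\#\{t\in\F_p:\gamma(t)=b\}\le D$. For $N\ge2$ take $\psi_p=R-p^{1-N}$ and use Weil's bound.

For $N=1$ take $\psi_p=1_V-|V|/p$, where $V=\gamma(\F_p)$. The function $1_V=1-\prod_{j=1}^D(1-R/j)$ is a polynomial in $R$ without constant term. Moreover, $\sum_bR(b)^je(ab/p)$ is the sum of $e(a\gamma(t_1)/p)$ over the algebraic curve $\gamma(t_1)=\dots=\gamma(t_j)$. Bombieri's theorem \cite[Theorem 6]{Bo} bounds such a sum by $O(\sqrt p)$ for large $p$, provided the degrees are bounded and the phase is non-constant on every geometric component. This is the case for $a\ne0$, and the second part of \eqref{psi} follows.

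For the first part, take an absolutely irreducible factor of $(\gamma(x)-\gamma(y))/(x-y)$, and use the primes that split completely in a number field over which it is defined. By Weil's theorem, the factor has $p+O(\sqrt p)$ zeros modulo such a prime, of which $O(1)$ are diagonal. Hence $\sum R(R-1)\ge p/2$, and $p-|V|=\sum_{b\in V}(R(b)-1)\ge p/(2D)$. This proves the claim.

Put $\cas(t)=\cos2\pi t+\sin2\pi t$. For each product $q=pp'$ of two distinct primes of our set, define
\[
G(a/q)=\sum_{b\in(\Z/q\Z)^N}\psi_p(b)\psi_{p'}(b)\cas(a\cdot b/q).
\]
By the Chinese remainder theorem, $G$ vanishes unless $a/q$ has order exactly $q$, and $|G|\le CQ$ for some constant $C$. Fourier inversion gives
\[
\sum_aG(a/q)\cas(a\cdot b/q)=q^N\psi_p(b)\psi_{p'}(b).
\]
For all these $q$, put each point $x\in\T^N$ of order $q$ into $X$ independently with probability $\frac12+G(x)/(4CQ)$. There are $\asymp Q^{2N+2}/\log^2Q$ candidate points.

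Fix $n$ and put $b=\gamma(n)$. Let $c_p=p^N-1$ if $b\equiv0\pmod p$, and $c_p=-1$ otherwise. The expectation of $\sum_{x\in X}\cas(x\cdot b)$ is
\[
\frac12\sum_{p<p'}c_pc_{p'}+\frac1{4CQ}\sum_{p<p'}(pp')^N\psi_p(b)\psi_{p'}(b).
\]
If $j$ of the primes divide $b$, the first sum is at least $\binom j2Q^{2N}-j(2Q)^NQ\ge-O(Q^{N+1})$. The second term is positive and $\gg Q^{2N+1}/\log^2Q$.

Only the class of $n$ modulo the product of our primes matters, and there are $e^{O(Q)}$ classes. By Hoeffding's inequality, a deviation of $Q^{N+7/4}$ from the expectation has probability $O(e^{-c'Q^{3/2}})$ with $c'>0$. The same holds for $|X|$. So there is an $X$ of size $\asymp Q^{2N+2}/\log^2Q$ on which $\cas(\bA(n)x)$ has mean $\gg1/Q$ for every $n$. By Lemma \ref{ETK}, $\Delta_X(n)\gg1/Q\gg k^{-1/(2N+2)-\delta}$.

\emph{The exponent $\kappa+2$, where $\kappa=N(N+1)/2$.}
We need this only for $N\ge4$, so $\kappa>N+1$. The construction is a union of $p$-adic Knapp examples. Let $p\in(Q,2Q]$. For each class $B=a+p\Z_p$, \eqref{minors} gives $v(B)\ge\kappa$. With $G$ the rescaling matrix of $B$, the kernel of $G^t$ on $(\Q_p/\Z_p)^N\subset\T^N$ therefore contains a subgroup $\Xi_a$ of order $p^\kappa$. For $\xi\in\Xi_a$, the function $e(\xi\cdot\gamma(t))$ is constant on $B$. By \eqref{stationary}, a point of order at least $p^2$ lies in at most $D$ of the $\Xi_a$. Put each such point into $X_p$ independently with probability
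\[
\frac1{2D}\sum_{a\bmod p}1_{\Xi_a}(\xi)\big(1+\cos2\pi\xi\cdot\gamma(a)\big).
\]
By orthogonality on $\Xi_a$, the sum
\[
\sum_{\xi\in\Xi_a}\big(1+\cos2\pi\xi\cdot\gamma(a)\big)\cos2\pi\xi\cdot\gamma(n)
\]
is non-negative for every $a$, and is at least $p^\kappa/2$ if $a\equiv n\pmod p$. The omitted points of order at most $p$ contribute $O(p^{N+1})$ in total. So $\sum_{\xi\in X_p}\cos2\pi\xi\cdot\gamma(n)$ has positive expectation $\gg p^\kappa$, while $|X_p|$ has expectation $\asymp p^{\kappa+1}$.

A deviation of $p^{\kappa/2+1}$ has probability $O(e^{-p/2})$, and only $n$ modulo $p^\kappa$ matters. Hence some $X_p$ satisfies both estimates for all $n$. The union $X$ of the $X_p$ has size $\asymp Q^{\kappa+2}/\log Q$, and $\Delta_X(n)\gg1/Q\gg k^{-1/(\kappa+2)-\delta}$ for every $n$.
\end{proof}

\section{Concluding Remarks}\label{end}

We have not determined the optimal power of $1/\ep$ in $k(\ep;L,N,\bA)$. For $N=L=1$ and $D\ge2$, it lies between $2$ (by the Farey fractions) and $4$. Theorem \ref{row} shows that one cannot go below $4$ merely by bounding the discrepancy of $f(n)X$.

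The value $2$ would have arithmetic consequences already for $f=x^2$. Fix an arc $I\not\ni0$ of length $3\ep$, and consider the primes $p\in(P,2P]$ for which every $j$ with $j/p\in I$ is a square modulo $p$. The fractions $a/p$ with $a$ a non-residue form a set whose dilations by squares all miss $I$. So the exponent $2$ would imply that there are $O(\ep^{-2-\delta}/P)$ such primes, uniformly in $I$. We do not know how to prove this.

A second question concerns \eqref{best}. It is sharp for the classes of matrices with $D\le3$ or $E\le3$. For larger $E$ our examples for slices give only a positive proportion of bad $n$, and we do not know whether the best $n$ always achieves \eqref{best} with $4$ in place of $\tau^*$.

\end{document}
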